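\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\left[0,+\infty\right[}
\newcommand{\RPP}{\left]0,+\infty\right[}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\ub}{\overline{\upsilon}}
\newcommand{\xb}{\overline{\xi}}
\newcommand{\zh}{\widehat{\zeta}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Proximity Operators of Discrete Information Divergences:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proximity operator of a $\varphi$-divergence is the basic step for
minimizing it over both arguments by a splitting method. El Gheche, Chierchia,
and Pesquet proved that this operator returns a pair of positive numbers exactly
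when three conditions hold, and that the pair is then found by minimizing a
function of one variable. In this paper, we derive their theorem from a single
slope inequality. The proof needs no second derivative, no analysis of endpoint
configurations, and no convex duality. It also shows that the three conditions
always amount to one inequality, and that the scalar minimization can be carried
out over the whole positive half-line. When the inequality fails, the operator is
a componentwise thresholding. The known expressions for six classical divergences
follow by substitution.
\end{abstract}

\section{Introduction}
Many classical ways of comparing two distributions, including the
Kullback-Leibler, Hellinger, and chi-square measures, are generated by a convex
function $\varphi$ of the likelihood ratio. This common structure was identified
by Csisz\'ar \cite{Csiszar} and by Ali and Silvey \cite{AliSilvey}. The resulting
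$\varphi$-divergences are jointly convex in the two distributions. They can
therefore be handled by proximal algorithms, once their proximity operator
\cite{Moreau} is known.

\subsection{Kullback-Leibler divergence}
The joint proximity operators of the Kullback-Leibler divergence and of its
symmetrization were computed in \cite{EPF}. The first of them is used, for
example, in microscopy \cite{Toader}. In a related direction, Friberg
\cite{Friberg} reduced the projections onto the exponential and relative entropy
cones to univariate root finding.

\subsection{Other divergences and perspective functions}
The general case was treated by El Gheche, Chierchia, and Pesquet \cite{ECP}.
Their main theorem \cite[Proposition~3.3]{ECP} involves a scalar function $\psi$
and two endpoints $\chi_-$ and $\chi_+$. They obtain the strict convexity of
$\psi$ to the right of $\chi_-$ from its second derivative, and they find its
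minimizer by studying $\psi'$ at the endpoints, which may be finite, zero, or
infinite. A further lemma simplifies their conditions in three of these
configurations. The remaining limits, and the value of the operator when the
conditions fail, are worked out for each divergence in turn.

A second approach is based on duality. Combettes and M\"uller
\cite[Theorem~3.1]{CM} computed the proximity operator of the perspective of a
convex function whose conjugate has an open domain. Brice\~no-Arias and
Vivar-Vargas \cite[Theorem~3.1]{BV} removed this restriction; see \cite{BCS} for
nonlinear scalings and \cite{Banjac} for a recent application. These results have
a wider scope than ours, since they cover nonsmooth functions on Hilbert spaces.
They also need more tools: the proof in \cite{BV} uses the conjugate of the
perspective, the dual form of the recession function, the Fenchel-Young identity,
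and Moreau's decomposition. Moreover, they do not involve $\psi$ or $\chi_\pm$, so
that further work is needed to reach the theorem of \cite{ECP} from them.

\subsection{Contributions}
We prove the theorem of \cite{ECP} in full, assuming only one derivative of
$\varphi$. The idea is to work from one point between $\chi_-$ and $\chi_+$ rather
than from the endpoints. Inequality \eqref{e:key} below bounds the slope of every
chord of $\psi'$ issued from such a point. It gives the existence of the minimizer,
its uniqueness on all of $\RPP$, and the signs of the endpoint limits, whatever
the endpoints are. As a by-product, the three conditions of \cite{ECP} reduce to
$\chi_-<\chi_+$.

We take from \cite{ECP} the notation, the optimality condition written in terms of
the ratio of the two variables, and the expression of $\psi'$ through two monotone
functions. The criterion $\chi_-<\chi_+$ also appears there when both endpoints
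lie in $\RPP$. To our knowledge, the proof through \eqref{e:key}, the unrestricted
form of this criterion, and the global minimality are new. No result of
\cite{ECP,CM,BV,BCS} is used in our proofs.

\subsection{Organization}
Section~\ref{s:problem} fixes the setting and lists the textbook facts that we
need. The whole proof is in Section~\ref{s:main}. Section~\ref{s:examples}
recovers the usual examples, and Section~\ref{s:conclusion} sums up.

\subsection{Notation}
We write $\Gamma_0(\RR^N)$ for the set of proper lower semicontinuous convex
functions from $\RR^N$ to $\left]-\infty,+\infty\right]$. For
$t\in\left[-\infty,+\infty\right[$, we set $[t]_+=\max\{t,0\}$. As usual,
$\inf\varnothing=+\infty$ and $\sup\varnothing=-\infty$.

\section{Problem formulation}\label{s:problem}

\subsection{Considered class of divergences}
Let $\varphi\in\Gamma_0(\RR)$ be finite and differentiable on $\RPP$, and set
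\begin{equation}
\Phi(\upsilon,\xi)=
\begin{cases}
\xi\,\varphi(\upsilon/\xi) & \text{if $\upsilon\ge0$ and $\xi>0$}\\
\upsilon\lim_{t\to+\infty}\varphi(t)/t & \text{if $\upsilon>0$ and $\xi=0$}\\
0 & \text{if $\upsilon=\xi=0$}\\
+\infty & \text{otherwise.}
\end{cases}
\end{equation}
Being the perspective of the restriction of $\varphi$ to $\RP$, the function
$\Phi$ is positively homogeneous and belongs to $\Gamma_0(\RR^2)$
\cite[Proposition~9.42]{BC}. The associated divergence between $p\in\RR^P$ and
$q\in\RR^P$ is $D(p,q)=\sum_{i=1}^P\Phi(p^{(i)},q^{(i)})$. This covers the setting
of \cite{ECP}, where $\varphi$ is also nonnegative and twice differentiable on
$\RPP$.

\subsection{Proximity operators}
Since $D$ is a sum over the pairs $(p^{(i)},q^{(i)})$, its proximity operator is
computed one pair at a time. We thus fix, once and for all, $\gamma\in\RPP$ and
$(\ub,\xb)\in\RR^2$. The point $\prox_{\gamma\Phi}(\ub,\xb)$ is the minimizer on
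$\RR^2$ of
\begin{equation}
J(\upsilon,\xi)=\gamma\Phi(\upsilon,\xi)
+\tfrac12(\upsilon-\ub)^2+\tfrac12(\xi-\xb)^2,
\end{equation}
which exists and is unique \cite{Moreau}. Besides the intermediate value theorem,
we use two elementary facts \cite{Rockafellar}. A convex function that is
differentiable at a point is minimal there if and only if its gradient vanishes
there. A differentiable convex function on an open interval has a continuous
nondecreasing derivative.

\section{Main result}\label{s:main}
We first recall the objects introduced in \cite{ECP}. For $\zeta\in\RPP$, let
\begin{gather}
\vartheta_-(\zeta)=\varphi'(\zeta^{-1}),\qquad
\vartheta_+(\zeta)=\varphi(\zeta^{-1})-\zeta^{-1}\varphi'(\zeta^{-1}),\\
\psi(\zeta)=\zeta\varphi(\zeta^{-1})-\Theta(\zeta)
+\frac{\ub}{2\gamma}\zeta^2-\frac{\xb}{\gamma}\zeta,\label{e:psi}
\end{gather}
where $\Theta$ is any primitive of $\zeta\mapsto\zeta\vartheta_-(\zeta)$. We
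abbreviate
\begin{equation}
a(\zeta)=\ub-\gamma\vartheta_-(\zeta),\qquad
b(\zeta)=\xb-\gamma\vartheta_+(\zeta),\qquad
h(\zeta)=\zeta a(\zeta)-b(\zeta).
\end{equation}
The two endpoints are then
\begin{equation}\label{e:chi}
\chi_-=\inf\{\zeta>0\mid a(\zeta)>0\},\qquad
\chi_+=\sup\{\zeta>0\mid b(\zeta)>0\}.
\end{equation}

\begin{lemma}\label{l:basic}
The function $h$ is continuous and equal to $\gamma\psi'$. For all $\upsilon$,
$\xi$, $\zeta$, and $\tau$ in $\RPP$,
\begin{gather}
(\upsilon,\xi)=\prox_{\gamma\Phi}(\ub,\xb)
\;\Leftrightarrow\;
(\upsilon,\xi)=\big(a(\xi/\upsilon),b(\xi/\upsilon)\big),\label{e:fermat}\\
a(\zeta)>0\;\Leftrightarrow\;\zeta>\chi_-,\qquad\quad
b(\zeta)>0\;\Leftrightarrow\;\zeta<\chi_+,\label{e:sign}\\
(\zeta-\tau)\big(h(\zeta)-h(\tau)\big)\ge a(\tau)\,(\zeta-\tau)^2.\label{e:key}
\end{gather}
\end{lemma}

\begin{proof}
We have $\nabla\Phi(\upsilon,\xi)=
\big(\vartheta_-(\xi/\upsilon),\vartheta_+(\xi/\upsilon)\big)$, so the right-hand
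side of \eqref{e:fermat} says that $\nabla J(\upsilon,\xi)=0$. The same formula
shows that $\vartheta_+$ is the derivative of
$\Phi(1,\cdot)\colon\zeta\mapsto\zeta\varphi(\zeta^{-1})$, whence $\gamma\psi'=h$.
Since $\varphi$ and $\Phi(1,\cdot)$ are convex, $a$ and $-b$ are continuous and
nondecreasing. This gives the continuity of $h$ and \eqref{e:sign}. It also gives
\eqref{e:key}, upon multiplying by $\zeta-\tau$ the identity
\[
h(\zeta)-h(\tau)=a(\tau)(\zeta-\tau)+\zeta\big(a(\zeta)-a(\tau)\big)
+\big(b(\tau)-b(\zeta)\big).\qedhere
\]
\end{proof}

By \eqref{e:sign} and \eqref{e:key}, the continuous function $\psi'$ is strictly
increasing on $\left]\chi_-,+\infty\right[$. In particular, the limits in the next
statement exist in $[-\infty,+\infty]$ whenever $\chi_-\ne+\infty$ and
$\chi_+\ne-\infty$.

\begin{proposition}\label{p:main}
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\prox_{\gamma\Phi}(\ub,\xb)\in\RPP^2$;
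\item[\rm(ii)] $\chi_-\ne+\infty$, $\;\chi_+\ne-\infty$, and
$\displaystyle\;\lim_{\zeta\downarrow\chi_-}\psi'(\zeta)<0
<\lim_{\zeta\to\chi_+}\psi'(\zeta)$;
\item[\rm(iii)] $\chi_-<\chi_+$.
\end{enumerate}
In that case, $\psi$ has a unique minimizer $\zh$ on $\RPP$, we have
$\chi_-<\zh<\chi_+$, and
\begin{equation}\label{e:prox}
\prox_{\gamma\Phi}(\ub,\xb)
=\big(\ub-\gamma\vartheta_-(\zh),\;\xb-\gamma\vartheta_+(\zh)\big).
\end{equation}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) and the final assertions.
Let $(\upsilon,\xi)=\prox_{\gamma\Phi}(\ub,\xb)$ and $\zh=\xi/\upsilon$. By
\eqref{e:fermat}, $a(\zh)=\upsilon>0$ and $b(\zh)=\xi>0$. Hence \eqref{e:prox}
holds, $h(\zh)=0$, and $\chi_-<\zh<\chi_+$ by \eqref{e:sign}. With $\tau=\zh$,
\eqref{e:key} reads
\begin{equation}\label{e:cross}
\gamma\psi'(\zeta)\le\upsilon\,(\zeta-\zh)\ \text{ if }0<\zeta<\zh,\qquad
\gamma\psi'(\zeta)\ge\upsilon\,(\zeta-\zh)\ \text{ if }\zeta>\zh.
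\end{equation}
Thus $\zh$ is the unique minimizer of $\psi$, and letting $\zeta$ tend to $\chi_-$
and to $\chi_+$ gives (ii).

(ii)$\Rightarrow$(iii).
There is $\tau>\chi_-$ with $h(\tau)<0$. By \eqref{e:sign},
$b(\tau)>\tau a(\tau)>0$, and so $\tau<\chi_+$.

(iii)$\Rightarrow$(i).
Pick $\tau\in\left]\chi_-,\chi_+\right[$ and set $\sigma=b(\tau)/a(\tau)>0$, so
that $h(\tau)=a(\tau)(\tau-\sigma)$. With $\zeta=\sigma$, \eqref{e:key} reduces to
$(\sigma-\tau)h(\sigma)\ge0$, that is, $h(\tau)h(\sigma)\le0$. Hence $h$ vanishes
at some $\zeta$ in the closed interval with ends $\tau$ and $\sigma$, which means
that $b(\zeta)=\zeta a(\zeta)$. By (iii) and \eqref{e:sign}, one of $a(\zeta)$ and
$b(\zeta)$ is positive, hence both are. By \eqref{e:fermat},
$\big(a(\zeta),b(\zeta)\big)=\prox_{\gamma\Phi}(\ub,\xb)$.
\end{proof}

\begin{remark}
Statement (ii) consists of the three conditions of \cite{ECP}, and $\zh$ is a
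fortiori the unique minimizer of $\psi$ on $\left]\chi_-,+\infty\right[$. The
proof of \cite[Proposition~3.3]{ECP} is therefore complete, and so is that of
\cite[Lemma~3.1]{ECP}, since $\psi'$ is strictly increasing on this interval. The
equivalence of (ii) and (iii) replaces \cite[Lemma~3.2]{ECP}: the conditions at
$0$ and at $+\infty$ which that lemma leaves to be checked always hold.
\end{remark}

\begin{remark}
The proof provides a bounded interval for bisection, even if $\chi_+=+\infty$. By
\eqref{e:cross}, $\zh$ is the only zero of $h$. It thus lies between $\tau$ and
$b(\tau)/a(\tau)$, for any $\tau\in\left]\chi_-,\chi_+\right[$.
\end{remark}

The case left aside by the theorem can also be settled for all $\varphi$ at once.
When the second component of the operator is zero, the following formula agrees
with the one obtained by duality in \cite[Theorem~3.1(i)]{BV}.

\begin{proposition}\label{p:boundary}
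If $\chi_-\ge\chi_+$, then
\begin{equation}\label{e:boundary}
\prox_{\gamma\Phi}(\ub,\xb)
=\big([\ub-\gamma\Phi(1,0)]_+,\;[\xb-\gamma\Phi(0,1)]_+\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $J_0$ be obtained from $J$ by replacing $\Phi(\upsilon,\xi)$ with
$\Phi(\upsilon,0)+\Phi(0,\xi)$. Convexity and homogeneity give $J\le J_0$, with
equality on the two axes. The minimizer of $J$ belongs to $\RP^2$, so it lies on an
axis by Proposition~\ref{p:main}. It therefore minimizes $J_0$ too. Now $J_0$ is
separable, and the unique minimizer of
$\upsilon\mapsto\gamma\Phi(\upsilon,0)+\frac12(\upsilon-\ub)^2$ is
$[\ub-\gamma\Phi(1,0)]_+$, including when $\Phi(1,0)=+\infty$. The second variable
is treated in the same way.
\end{proof}

\section{Examples}\label{s:examples}
In this section, $u=\ub/\gamma$, $v=\xb/\gamma$, and $0^{-r}=+\infty$ for $r>0$.

\subsection{Kullback-Leibler divergence}
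For $\varphi(\zeta)=\zeta\ln\zeta-\zeta+1$, we have
$\vartheta_-(\zeta)=-\ln\zeta$ and $\vartheta_+(\zeta)=1-\zeta^{-1}$. Hence
$\chi_-=e^{-u}$ and $\chi_+=[1-v]_+^{-1}$, and $\chi_-<\chi_+$ reads $e^u>1-v$. In
that case,
\begin{equation}
\prox_{\gamma\Phi}(\ub,\xb)
=\big(\ub+\gamma\ln\zh,\;\xb+\gamma(\zh^{-1}-1)\big),
\end{equation}
where $\zh$ is the only positive solution of $\zeta(u+\ln\zeta)=v-1+\zeta^{-1}$.
Otherwise $v<1$, and \eqref{e:boundary} gives $(0,0)$ because $\Phi(1,0)=+\infty$
and $\Phi(0,1)=1$.

Note that $\psi''(1)=u+2$ here. Taking $u<-2$ and $v\ge1$ shows that, under the
conditions of Proposition~\ref{p:main}, $\psi$ need not be convex on $\RPP$.

\subsection{Other divergences}
Table~\ref{t:data} gives the data for the five other examples of
\cite[Section~4]{ECP}. By \eqref{e:chi}, the endpoints are found by solving
$\vartheta_-(\zeta)<u$ and $\vartheta_+(\zeta)<v$. If $\chi_-<\chi_+$, the operator
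is given by \eqref{e:prox}, where $\zh$ is the only positive solution of
\begin{equation}
\zeta\big(u-\vartheta_-(\zeta)\big)=v-\vartheta_+(\zeta).
\end{equation}
If $\chi_-\ge\chi_+$, then \eqref{e:boundary} gives $(0,0)$ for the Jeffreys
divergence, $(0,[\xb-\gamma]_+)$ for the chi-square divergence, and $(0,[\xb]_+)$
for the R\'enyi case. For the Hellinger and $\mathrm{I}_\alpha$ divergences,
$\chi_-\ge\chi_+$ forces $u<\Phi(1,0)$ and $v<\Phi(0,1)$, so the result is $(0,0)$.

\begin{table}[ht]
\centering
\caption{Data for Propositions~\ref{p:main} and \ref{p:boundary}. The Lambert
function $W$ is the inverse of $t\mapsto te^t$ on $\RPP$.}
\label{t:data}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Divergence & $\varphi(\zeta)$ & $\vartheta_-(\zeta)$ & $\vartheta_+(\zeta)$\\
\midrule
Jeffreys & $(\zeta-1)\ln\zeta$ & $1-\zeta-\ln\zeta$ & $1-\zeta^{-1}+\ln\zeta$\\
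Hellinger & $(\zeta^{1/2}-1)^2$ & $1-\zeta^{1/2}$ & $1-\zeta^{-1/2}$\\
Chi-square & $(\zeta-1)^2$ & $2(\zeta^{-1}-1)$ & $1-\zeta^{-2}$\\
R\'enyi, $\alpha>1$ & $\zeta^\alpha$ & $\alpha\zeta^{1-\alpha}$
 & $(1-\alpha)\zeta^{-\alpha}$\\
$\mathrm{I}_\alpha$, $0<\alpha<1$ & $1-\alpha+\alpha\zeta-\zeta^\alpha$
 & $\alpha(1-\zeta^{1-\alpha})$ & $(1-\alpha)(1-\zeta^{-\alpha})$\\
\midrule
Divergence & $\big(\Phi(1,0),\Phi(0,1)\big)$ & $\chi_-$ & $\chi_+$\\
\midrule
Jeffreys & $(+\infty,+\infty)$ & $W(e^{1-u})$ & $1/W(e^{1-v})$\\
Hellinger & $(1,1)$ & $[1-u]_+^2$ & $[1-v]_+^{-2}$\\
Chi-square & $(+\infty,1)$ & $[1+u/2]_+^{-1}$ & $[1-v]_+^{-1/2}$\\
R\'enyi, $\alpha>1$ & $(+\infty,0)$ & $[u/\alpha]_+^{-1/(\alpha-1)}$
 & $[v/(1-\alpha)]_+^{-1/\alpha}$\\
$\mathrm{I}_\alpha$, $0<\alpha<1$ & $(\alpha,1-\alpha)$
 & $[1-u/\alpha]_+^{1/(1-\alpha)}$ & $[1-v/(1-\alpha)]_+^{-1/\alpha}$\\
\bottomrule
\end{tabular}
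\end{table}

\section{Conclusion}\label{s:conclusion}
The theorem of El Gheche, Chierchia, and Pesquet follows from the first-order
optimality condition and two applications of the slope inequality \eqref{e:key}.
Applied at an arbitrary point of $\left]\chi_-,\chi_+\right[$, this inequality
locates a zero of $\psi'$. Applied at that zero, it gives uniqueness and the
endpoint conditions. Together with the thresholding rule \eqref{e:boundary}, this
determines the proximity operator on the whole plane for every convex generator
that is differentiable on $\RPP$.

\end{document}
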